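# Homology cobordism of Dehn twists on 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A loop of diffeomorphisms of a 3-manifold determines both a Dehn twist and a fiber bundle over $S^2$. We study these bundles up to fiberwise homology cobordism. For powers of the Seifert loops on the Brieskorn spheres $\Sigma(2,3,6n+1)$, we prove that the exponents on the incoming ends and on the outgoing ends of a cobordism have the same greatest common divisor. It follows that the powers of a single loop on $\Sigma(2,3,13)$ span a free abelian group of infinite rank in the fiberwise homology cobordism group, although all of them bound topologically. The proof pulls a family back to a lens space and reads off a torsion class from the index of the Dirac operator.

## 1. Introduction

### 1.1. Background and overview

Konno, Mallick and Taniguchi [KMT] proved that the loop given by the circle action on $\Sigma(2,3,13)$ or $\Sigma(2,3,25)$ extends smoothly over no rational homology ball. Equivalently, the boundary Dehn twist of every such ball is smoothly non-trivial. They called these loops *strongly non-extendable*, by analogy with strong corks.

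Kang, Park and Taniguchi [KPT1] later studied the order of such twists on positive-definite fillings. Konno, Lin, Mukherjee and Muñoz-Echániz [KLMM] did so on symplectic fillings. In a related direction, exotic diffeomorphisms of $S^4$ have been found [KPT3].

For corks, one can go beyond non-extendability. Dai, Hedden and Mallick [DHM] organized involutions of homology spheres into a cobordism group and found a subgroup $\mathbb Z^\infty$ in it, in parallel with Furuta's theorem on the homology cobordism group [Fu]. This paper does the same for loops. The new difficulty is that two loops are compared through a cobordism that is twisted at both ends, and the two ends have opposite orientations.

The scope of the paper is limited. It treats one family of Brieskorn spheres, and it does not settle the larger problems in the subject, such as the stabilization problem for closed 4-manifolds or the existence of exotic diffeomorphisms of $\mathbb{CP}^2$.

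### 1.2. Loops, bundles and cobordism

For $n\ge1$ put $r=6n+1$, and let $Y_n=\Sigma(2,3,r)$, oriented as the link of the singularity $z_1^2+z_2^3+z_3^r=0$. The circle acts on $Y_n$ by
$$u\cdot(z_1,z_2,z_3)=(u^{3r}z_1,\;u^{2r}z_2,\;u^{6}z_3).$$
This action defines the *Seifert loop* $\gamma\in\pi_1(\mathrm{Diff}(Y_n))$. Recall that $Y_2$ and $Y_4$ bound contractible smooth 4-manifolds [AK, Fi].

Let $Z$ be a manifold with a circle action, let $B$ be a closed manifold, and let $x\in H^2(B;\mathbb Z)$. We write
$$Z(x)=Q_x\times_{S^1}Z\longrightarrow B,$$
where $Q_x$ is the principal circle bundle with first Chern class $x$. For $B=S^2$ we identify $x$ with an integer. Thus $Y_n(k)$ is the bundle with clutching function $\gamma^k$.

**Definition.** Consider smooth bundles over $S^2$ whose fiber is a finite disjoint union of oriented integral homology 3-spheres. Two such bundles $E,E'$ are *homology cobordant* if $E\sqcup-E'$ is the fiberwise boundary of a smooth bundle of compact oriented 4-manifolds $W$ with $H_2(W;\mathbb Z)=0$. The equivalence classes form an abelian group $\Theta(S^2)$ under disjoint union.

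As in [DHM], we put no condition on $H_1(W)$. Transitivity then follows from the Mayer–Vietoris sequence. The inverse of $[E]$ is $[-E]$, where the sign reverses the orientation of the fibers.

### 1.3. Results

Our main theorem is a conservation law for exponents. The greatest common divisor of the empty set is taken to be $0$.

**Theorem 1.1.** *Let $\mathcal W\to S^2$ be a smooth bundle of compact oriented 4-manifolds $W$ with $H_2(W;\mathbb Q)=0$. Suppose that its fiberwise boundary is*
$$\bigsqcup_{i=1}^{a}Y_{n_i}(k_i)\ \sqcup\ \bigsqcup_{j=1}^{b}-Y_{m_j}(l_j).$$
*Then $\gcd(k_1,\dots,k_a)=\gcd(l_1,\dots,l_b)$.*

Fix $n$ and set
$$\xi(k)=[Y_n(k)]-[Y_n(0)]\in\Theta(S^2).$$
For $n=2$ or $4$ the second term vanishes. Since $k\mapsto\gamma^k$ is a homomorphism, one might expect $\xi(k)=k\,\xi(1)$. In fact the classes $\xi(k)$ span a group of infinite rank.

**Theorem 1.2.** *For every $n\ge1$ the following hold.*

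1. *$\xi(k)=\xi(l)$ if and only if $|k|=|l|$.*
2. *Let $0<k_1<k_2<\cdots$ be integers such that each $k_i$ divides $k_{i+1}$. Then $\xi(k_1),\xi(k_2),\dots$ are linearly independent. In particular, $\xi(1),\xi(2),\xi(4),\dots$ generate a subgroup $\mathbb Z^\infty\subset\Theta(S^2)$.*
3. *Every $Y_n(k)$ bounds a topological bundle of compact contractible 4-manifolds.*

Part (3) is a consequence of the work of Freedman [Fr] and Orson and Powell [OP]. It shows that parts (1) and (2) belong to the smooth category.

Theorem 1.1 also restricts the relations among Dehn twists on a 4-manifold with several boundary components.

**Corollary 1.3.** *Let $W$ be a compact oriented smooth 4-manifold with $H_2(W;\mathbb Q)=0$ and*
$$\partial W=\bigsqcup_{i=1}^aY_{n_i}\sqcup\bigsqcup_{j=1}^b-Y_{m_j}.$$
*Let $t_i$ and $t'_j$ be the Dehn twists along these boundary components. If $\prod_i t_i^{k_i}\prod_j (t'_j)^{l_j}$ is smoothly isotopic to the identity rel boundary, then $\gcd(k_i)=\gcd(l_j)$. In particular:*

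1. *On any homology cobordism from $Y_m$ to $Y_n$, the $k$-th power of the twist at one end can be isotopic to the $l$-th power of the twist at the other end only if $|k|=|l|$.*
2. *If $b=0$, then $t_1,\dots,t_a$ generate a subgroup $\mathbb Z^a$ of $\pi_0(\mathrm{Diff}(W,\partial))$.*

The cylinder $Y_n\times[0,1]$ shows that the case $|k|=|l|$ in (1) does occur. The case $a=1$ of (2) is an infinite-order statement of the kind given in [KPT1]. Our proof is independent of that paper and does not use homotopy coherent actions.

### 1.4. Scheme of the proof

We close up the family and apply Baraglia's constraint on families of definite 4-manifolds [Ba].

Ends of one orientation can be capped with the resolution of the singularity, which is negative-definite and carries the circle action. This cap contains an invariant cuspidal curve. Twisting the Dirac operator by that curve changes the first Chern class of the index by exactly the class of the bundle.

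The ends of the other orientation cannot be capped in this way. We therefore untwist them first, by pulling the family back to the lens space $L(N,1)$, where $N$ is the greatest common divisor of their exponents. The obstruction from the remaining ends survives as a torsion class in $H^2(L(N,1);\mathbb Z)=\mathbb Z/N$.

Several ingredients come from earlier work. Equivariant caps of this kind were used by Anvari and Hambleton [AH] to study cyclic actions. Equivariant Dirac indices on them appear in [KPT2]. Bases with torsion in their second cohomology appear in [KMT], where the base is $\mathbb{RP}^2$, and in [KPT1], where it is $B\mathbb Z/p$. What we add is the choice of a base that untwists one side of a cobordism, together with an index computation that is exact over $\mathbb Z$.

### 1.5. Structure of the paper

Section 2 recalls the input from gauge theory, and Section 3 contains the index computation. Theorem 1.1 is proved in Section 4, and its consequences in Section 5. Section 6 lists some problems.

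## 2. Input from families Seiberg–Witten theory

The following is a special case of Baraglia's constraints [Ba]. We include the argument because we need integer coefficients and must allow $b_1>0$.

**Proposition 2.1.** *Let $\mathcal X\to B$ be a smooth bundle over a closed connected manifold. Suppose that the fiber $X$ is a closed connected oriented 4-manifold with $b^+(X)=0$. Let $\mathfrak s$ be a spin$^c$ structure on the vertical tangent bundle with*
$$c_1(\mathfrak s|_X)^2=-b_2(X).$$
*Then the families index of the Dirac operator satisfies*
$$c_1(\operatorname{ind}D_{\mathfrak s})=0\in H^2(B;\mathbb Z).$$

*Proof.* Choose fiberwise metrics and a family $A_0$ of spin$^c$ connections. On each fiber consider the monopole map
$$\Gamma(S^+)\oplus d^*\Omega^2\longrightarrow\Gamma(S^-)\oplus\Omega^+,\qquad(\phi,a)\longmapsto\big(D_{A_0+ia}\phi,\ d^+a-q(\phi)\big).$$
This is the usual monopole map restricted to forms with zero harmonic part. It satisfies the usual a priori estimates, whatever the value of $b_1(X)$. It is equivariant for the constant gauge transformations $S^1$. Since $b^+(X)=0$, it is a linear isomorphism on the $S^1$-fixed part.

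Finite-dimensional approximation [BF, Ba] gives a fiberwise pointed $S^1$-equivariant map of sphere bundles over $B$,
$$f\colon S^{V\oplus R}\longrightarrow S^{V'\oplus R}.$$
Here $V$ and $V'$ are complex bundles on which $S^1$ acts by scalars, with $V-V'=\operatorname{ind}D_{\mathfrak s}$. The real bundle $R$ has trivial action, and after stabilizing we may take it to be a product bundle. The map $f$ restricts to the identity on $S^R$.

The numerical index is $(c_1(\mathfrak s|_X)^2-\sigma(X))/8=0$, so $V$ and $V'$ have the same rank $d$. Hence $f$ pulls the equivariant Thom class of $V'\oplus R$ back to $\beta$ times that of $V\oplus R$, for some $\beta\in H^0_{S^1}(B;\mathbb Z)=\mathbb Z$. Restricting to $S^R$ gives an identity of equivariant Euler classes in $H^*(B;\mathbb Z)[U]$:
$$U^d+c_1(V')U^{d-1}+\cdots=\beta\,\big(U^d+c_1(V)U^{d-1}+\cdots\big).$$
Thus $\beta=1$ and $c_1(V)=c_1(V')$. $\square$

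## 3. The circle action on the resolution

Let $P_n$ be the minimal resolution of the intersection of $\{z_1^2+z_2^3+z_3^{6n+1}=0\}$ with the unit ball. It is a compact complex surface with boundary $Y_n$, and the circle action extends holomorphically over it. Let $K$ be its canonical class.

**Lemma 3.1.** *The intersection form of $P_n$ is negative-definite of rank $n$, and $K^2=-n$. The interior of $P_n$ contains an invariant rational curve $A$ with a single ordinary cusp, such that*
$$A^2=-1,\qquad K\cdot A=1,\qquad\chi(A,\mathcal O_A)=1-u^{\pm1}\in R(S^1)=\mathbb Z[u,u^{-1}].$$

*Proof.* We start from the star-shaped equivariant resolution [OW]. Its central curve $E_0$ has square $-1$ and is fixed pointwise, with normal weight one. Its three legs are
$$(-2),\qquad(-3),\qquad(-7,\underbrace{-2,\dots,-2}_{n-1}).$$
Let $E_1,E_2,E_3$ be the curves of square $-2,-3,-7$ that meet $E_0$. Let $F_1,\dots,F_{n-1}$ be the remaining curves of the third leg, in order.

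Blow down $E_0$, then $E_1$, then $E_2$. The result is $P_n$. The image $A$ of $E_3$ has an ordinary cusp, and
$$A^2=-7+1+1+4=-1.$$
The adjunction formula gives $K\cdot A=1$ and $K\cdot F_i=0$.

Put $\varepsilon_i=A+F_1+\dots+F_{i-1}$ for $1\le i\le n$. These classes form an orthogonal basis of $H_2(P_n;\mathbb Z)$, with $\varepsilon_i^2=-1$ and $K\cdot\varepsilon_i=1$. Hence $K^2=-n$.

The normalization of $A$ is $\nu\colon E_3\to A$, and the point over the cusp is $E_3\cap E_0$. At that point $E_3$ is transverse to $E_0$. So an equivariant local coordinate $z$ on $E_3$ has weight $\pm1$. In the exact sequence
$$0\to\mathcal O_A\to\nu_*\mathcal O_{E_3}\to\mathbb C\{z\}/\mathbb C\{z^2,z^3\}\to0,$$
the last term is spanned by $z$. Since $\chi(E_3,\mathcal O_{E_3})=1$, the formula for $\chi(A,\mathcal O_A)$ follows. $\square$

The complex structure gives $P_n$ an equivariant spin$^c$ structure. For each $x\in H^2(B;\mathbb Z)$, this induces a spin$^c$ structure on the vertical tangent bundle of $P_n(x)$. We call the induced structure *canonical*.

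**Lemma 3.2.** *Let $\mathcal X\to B$ be a smooth bundle of closed oriented 4-manifolds $X$ that contains $P_n(x)$ as a sub-bundle. Let $\mathfrak s$ be a spin$^c$ structure on its vertical tangent bundle. Suppose that on $P_n(x)$ it is the canonical structure tensored with a line bundle $\Lambda$ pulled back from $B$. Then there is another such structure $\mathfrak s'$ on $\mathcal X$ with*
$$c_1(\mathfrak s'|_X)^2=c_1(\mathfrak s|_X)^2,\qquad c_1(\operatorname{ind}D_{\mathfrak s})-c_1(\operatorname{ind}D_{\mathfrak s'})=\pm x.$$

*Proof.* The inclusion $\mathcal O(-A)\to\mathcal O$ is an equivariant map of line bundles on $P_n$, and it is an isomorphism away from $A$. So $\mathcal O(-A)$ induces a line bundle on $P_n(x)$ that is trivialized near the boundary. Extend it trivially to a line bundle $\mathcal L$ on $\mathcal X$, and put $\mathfrak s'=\mathfrak s\otimes\mathcal L$.

On $P_n$ the first Chern class changes from $-K$ to $-K-2A$. Its square is unchanged, since $K\cdot A+A^2=0$.

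The same inclusion defines a compactly supported class $\alpha\in K_{S^1}(\operatorname{int}P_n)$. To compute its equivariant index, embed $P_n$ equivariantly in a closed complex surface $\overline P$. For instance, one may take an equivariant resolution of the weighted projective closure of the singular surface. By excision [AS], the index of $\alpha$ is
$$\chi(\overline P,\mathcal O)-\chi(\overline P,\mathcal O(-A))=\chi(A,\mathcal O_A)=1-u^{\pm1}.$$

The difference $\operatorname{ind}D_{\mathfrak s}-\operatorname{ind}D_{\mathfrak s'}$ is the families index of $1-[\mathcal L]\in K(\mathcal X)$. This class is the extension by zero of the class that $\alpha$ induces on the interior of $P_n(x)$. The families index satisfies excision and is compatible with passing to associated bundles [AS]. Therefore
$$\operatorname{ind}D_{\mathfrak s}-\operatorname{ind}D_{\mathfrak s'}=\Lambda\otimes(1-\ell^{\pm1})\in K(B),$$
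where $\ell$ is the line bundle with $c_1(\ell)=x$. The first Chern class of the right-hand side is $\mp x$. $\square$

## 4. Families over lens spaces

We need two facts about spin$^c$ structures.

**Lemma 4.1.** *Let $\mathcal W\to S^2$ be a smooth bundle of compact oriented 4-manifolds $W$ with $H_2(W;\mathbb Q)=0$. Then its vertical tangent bundle admits a spin$^c$ structure.*

*Proof.* Consider the Wang sequence with integer coefficients,
$$H^2(W)\to H^1(W)\to H^3(\mathcal W)\to H^3(W).$$
The first group is finite and the second is torsion-free, so the first map vanishes. Hence the kernel of the last map is torsion-free.

The obstruction $W_3\in H^3(\mathcal W)$ is 2-torsion. It lies in this kernel because every oriented 4-manifold is spin$^c$. So it is zero. $\square$

**Lemma 4.2.** *Let $\mathcal Y\to B$ be a bundle of integral homology 3-spheres. Any two spin$^c$ structures on a vector bundle over $\mathcal Y$ differ by a line bundle pulled back from $B$.*

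*Proof.* The fiber is connected and has $H^1=H^2=0$. By the Serre spectral sequence, $H^2(B;\mathbb Z)\to H^2(\mathcal Y;\mathbb Z)$ is an isomorphism. $\square$

We also use the fact that $Y_m$ is $(+1)$-surgery on a twist knot, as in [KMT, §1.3]. Let $T_m$ be the trace of this surgery. Then $-T_m$ has boundary $-Y_m$ and intersection form $(-1)$.

*Proof of Theorem 1.1.* Since $S^2$ is simply connected, each component of $W$ gives a sub-bundle. We may therefore assume that $W$ is connected.

Put $N=\gcd(l_1,\dots,l_b)$. We will show that $N$ divides every $k_i$. The same argument applied to $-\mathcal W$ gives the reverse divisibility, and the theorem follows.

*Step 1: changing the base.* If $N=0$, let $\pi\colon B\to S^2$ be the identity. Otherwise let $\pi\colon B\to S^2$ be the circle bundle with Euler number $N$, whose total space is a lens space. Let $x\in H^2(B;\mathbb Z)$ be the pull-back of the generator of $H^2(S^2;\mathbb Z)$. In the second case we apply the Gysin sequence. In both cases,
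$$kx=0\quad\Longleftrightarrow\quad N\mid k.\tag{4.1}$$
In particular each $Y_{m_j}(l_jx)$ is a product bundle. So the boundary of $-\pi^*\mathcal W$ is
$$\bigsqcup_i-Y_{n_i}(k_ix)\ \sqcup\ \bigsqcup_j B\times Y_{m_j}.$$

*Step 2: closing up.* Define a bundle of closed connected oriented 4-manifolds over $B$ by
$$\mathcal X=(-\pi^*\mathcal W)\ \cup\ \bigsqcup_iP_{n_i}(k_ix)\ \cup\ \bigsqcup_jB\times(-T_{m_j}).$$
Its fiber $X$ is glued along homology spheres, and $H_2(W;\mathbb Q)=0$. So the rational intersection form of $X$ is the orthogonal sum of those of the caps. Thus $b^+(X)=0$ and
$$b_2(X)=\sum_in_i+b.$$

*Step 3: the spin$^c$ structure.* We choose a structure on each piece of $\mathcal X$.

- On $-\pi^*\mathcal W$, pull back a structure given by Lemma 4.1. Its first Chern class on $W$ is torsion.
- On $P_{n_i}(k_ix)$, take the canonical structure.
- On $B\times(-T_{m_j})$, take a product structure with $c_1^2=-1$ on the fiber.

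Each cap has connected boundary. By Lemma 4.2, we can tensor the structure on each cap with a line bundle from $B$ so that it matches the structure on $-\pi^*\mathcal W$ along that boundary. The pieces then glue to a spin$^c$ structure $\mathfrak s$ on the vertical tangent bundle of $\mathcal X$. By Lemma 3.1,
$$c_1(\mathfrak s|_X)^2=-\sum_in_i-b=-b_2(X).$$

*Step 4: comparing two indices.* Fix $i$, and apply Lemma 3.2 to the sub-bundle $P_{n_i}(k_ix)$. We obtain a second structure $\mathfrak s'$ with the same square. Proposition 2.1 applies to both $\mathfrak s$ and $\mathfrak s'$, so
$$\pm k_ix=c_1(\operatorname{ind}D_{\mathfrak s})-c_1(\operatorname{ind}D_{\mathfrak s'})=0.$$
By (4.1), $N$ divides $k_i$. $\square$

**Remark 4.3.** For $N>0$ the group $H^2(B;\mathbb Z)$ is finite, so the obstruction in Step 4 is invisible to rational characteristic classes. This is why we computed the index in $K$-theory.

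## 5. Proofs of the results on loops and Dehn twists

Let $W$ be a compact 4-manifold. We use the exact sequence
$$\pi_1(\mathrm{Diff}(W))\to\pi_1(\mathrm{Diff}(\partial W))\to\pi_0(\mathrm{Diff}(W,\partial))\tag{5.1}$$
and its analogue for homeomorphisms. The second map sends a loop to its boundary Dehn twist; see [KMT, §6].

*Proof of Theorem 1.2.* (1) Complex conjugation is an orientation-preserving diffeomorphism of $Y_n$ that inverts the circle action. Hence $Y_n(-k)\cong Y_n(k)$, and $\xi(-k)=\xi(k)$.

Conversely, suppose that $\xi(k)=\xi(l)$. Then $Y_n(k)\sqcup-Y_n(l)$ bounds a bundle with $H_2(W;\mathbb Z)=0$. Theorem 1.1 gives $|k|=|l|$.

(2) Suppose that $\sum_ic_i\,\xi(k_i)=0$ is a non-trivial finite relation. Let $p$ be the least index with $c_p\neq0$. After changing all signs, we may assume that $c_p>0$.

The relation gives a bundle as in Theorem 1.1. Its boundary consists of:

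- $c_i$ copies of $Y_n(k_i)$ for each $i$ with $c_i>0$;
- $|c_i|$ copies of $-Y_n(k_i)$ for each $i$ with $c_i<0$;
- some copies of $\pm Y_n(0)$.

The exponents on the positively oriented ends have greatest common divisor $k_p$. Those on the negatively oriented ends are all divisible by $k_{p+1}$. Theorem 1.1 then shows that $k_{p+1}$ divides $k_p$, which is impossible.

(3) By [Fr], $Y_n$ bounds a compact contractible topological 4-manifold $C$. By [OP, Corollary C], every boundary Dehn twist of $C$ is topologically isotopic to the identity rel boundary. The topological version of (5.1) shows that $\gamma^k$ extends to a loop in $\mathrm{Homeo}(C)$. Clutching along this loop gives the required bundle. $\square$

*Proof of Corollary 1.3.* Suppose that the given product of twists is trivial. By (5.1), the loop in $\mathrm{Diff}(\partial W)$ with components $\gamma^{k_i}$ and $\gamma^{l_j}$ extends to a loop in $\mathrm{Diff}(W)$. Clutching along the extension gives a bundle to which Theorem 1.1 applies. Sign conventions for the twists do not affect the greatest common divisors.

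Statement (1) is the case $a=b=1$. For (2), the twists commute because their supports are disjoint. Any relation among them has $\gcd(k_1,\dots,k_a)=0$, so every $k_i$ is zero. $\square$

## 6. Problems

Theorem 1.1 does not determine all relations among the classes $\xi(k)$. For example, it is compatible with either answer to the following question.

**Question 6.1.** Does $\xi(k)+\xi(l)=\xi(\gcd(k,l))+\xi(\operatorname{lcm}(k,l))$ hold in $\Theta(S^2)$?

The theorem also does not distinguish between different Brieskorn spheres.

**Question 6.2.** Is there a homology cobordism from $\Sigma(2,3,13)$ to $\Sigma(2,3,25)$ on which the Dehn twists at the two ends are smoothly isotopic?

Finally, our obstruction is defined on relations among these particular classes, and we have not constructed homomorphisms on the whole group.

**Question 6.3.** Is the subgroup generated by $\xi(1),\xi(2),\xi(4),\dots$ a direct summand of $\Theta(S^2)$?

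## References

[AH] N. Anvari and I. Hambleton, *Cyclic group actions on contractible 4-manifolds*, Geom. Topol. 20 (2016).

[AK] S. Akbulut and R. Kirby, *Mazur manifolds*, Michigan Math. J. 26 (1979).

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators I* and *IV*, Ann. of Math. 87 (1968) and 93 (1971).

[Ba] D. Baraglia, *Constraints on families of smooth 4-manifolds from Bauer–Furuta invariants*, Algebr. Geom. Topol. 21 (2021).

[BF] S. Bauer and M. Furuta, *A stable cohomotopy refinement of Seiberg–Witten invariants I*, Invent. Math. 155 (2004).

[DHM] I. Dai, M. Hedden and A. Mallick, *Corks, involutions, and Heegaard Floer homology*, J. Eur. Math. Soc. 25 (2023).

[Fi] H. C. Fickle, *Knots, Z-homology 3-spheres and contractible 4-manifolds*, Houston J. Math. 10 (1984).

[Fr] M. H. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982).

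[Fu] M. Furuta, *Homology cobordism group of homology 3-spheres*, Invent. Math. 100 (1990).

[KLMM] H. Konno, J. Lin, A. Mukherjee and J. Muñoz-Echániz, *On four-dimensional Dehn twists and Milnor fibrations*, arXiv:2409.11961.

[KMT] H. Konno, A. Mallick and M. Taniguchi, *Exotic Dehn twists on 4-manifolds*, arXiv:2306.08607.

[KPT1] S. Kang, J. Park and M. Taniguchi, *Exotic Dehn twists and homotopy coherent group actions*, arXiv:2409.11806.

[KPT2] S. Kang, J. Park and M. Taniguchi, *Equivariant lattice homology for Seifert homology 3-spheres*, arXiv:2510.12394.

[KPT3] S. Kang, J. Park and M. Taniguchi, *Exotic diffeomorphisms and psc metrics on the 4-sphere*, arXiv:2611.37808.

[OP] P. Orson and M. Powell, *Mapping class groups of simply connected 4-manifolds with boundary*, arXiv:2207.05986.

[OW] P. Orlik and P. Wagreich, *Isolated singularities of algebraic surfaces with $\mathbb C^*$ action*, Ann. of Math. 93 (1971).
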